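\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathcal{F}}
\def\ket#1{\vert #1\rangle}
\def\bra#1{\langle #1\vert}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Res}{Res}

\title[Universal $P$- and $Q$-functions and boson-fermion correspondence]{Dual universal factorial $P$- and $Q$-functions and the range of the boson-fermion correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the formal group laws for which the universal factorial Schur $P$- and $Q$-functions of Nakagawa-Naruse and their duals have neutral-fermion presentations. Iwao found such presentations in non-equivariant $K$-theory. We construct them for all four families, with arbitrary equivariant parameters, for both the multiplicative and the elliptic formal group laws. This includes the factorial $gp$-functions, for which a presentation had only been conjectured. It also expresses every dual function, straight or skew, as one Pfaffian. We then prove that in characteristic zero no other formal group law admits such presentations of the duals, for any choice of Hamiltonian. For an arbitrary law we give a finite, non-Pfaffian formula for the duals.
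\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $F(x,z)=x\oplus z$ be a formal group law over a $\QQ$-algebra, with inverse $\bar x$ and exponential $\exp_F$. To each strict partition $\lambda$, Nakagawa and Naruse \cite{NNdual,NNloop} attached symmetric series $P_\lambda(x|b)$ and $Q_\lambda(x|b)$, which depend on $F$ and on equivariant parameters $b=(b_1,b_2,\dots)$. They defined dual functions by
\begin{equation}\label{eq:Cauchy}
\prod_{i,j}\frac{1-\bar x_iy_j}{1-x_iy_j}
=\sum_\lambda P_\lambda(x|b)\,\hat q_\lambda(y|b)
=\sum_\lambda Q_\lambda(x|b)\,\hat p_\lambda(y|b).
\end{equation}
For the \textit{multiplicative} law $x+z+\beta xz$, these are the functions $GP_\lambda$, $GQ_\lambda$ of Ikeda-Naruse \cite{IN} and their duals $gq_\lambda$, $gp_\lambda$.

The main theorem of Iwao \cite{Iwao} realizes all four families as vacuum expectation values of neutral fermions when $F$ is multiplicative and $b=0$. Brahma, Ikeda, Iwao and Yang \cite{BIIY} introduced equivariant parameters for $GP$, $GQ$ and $gq$, and left the case of $gp$ as a conjecture. Since the four families exist for every $F$ and $b$, one may ask how far Iwao's theorem extends. This paper gives the exact range.

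Let $\sn X=X+\cdots$ be the odd series with $(\sn')^2=1-2\delta\sn^2+\varepsilon\sn^4$, where the constants $\delta,\varepsilon$ are arbitrary. We call $F$ \textit{twisted elliptic} if
\[
\exp_F(X)=e^{\alpha X}\sn X
\]
for some $\alpha,\delta,\varepsilon$, and \textit{elliptic} if moreover $\alpha=0$. The elliptic laws are those of Ochanine's elliptic genera \cite{Och}. The multiplicative law is twisted elliptic, with $\alpha=\beta/2$ and $\sn X=\sinh(\alpha X)/\alpha$.

A \textit{fermionic monomial} is a vector or covector obtained from the vacuum by applying finitely many linear combinations of fermions and shift operators. Every such monomial is \textit{pure}, which means that it satisfies the bilinear identity of the BKP hierarchy (\S\ref{sec:pure}). Each Hamiltonian gives two boson-fermion correspondences $\Omega$ and $\chi$, dual to each other through \eqref{eq:Cauchy} (\S\ref{sec:BF}). Our first result combines Theorems \ref{thm:PQ}, \ref{thm:dual} and \ref{thm:Pf}.

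\begin{thm}\label{thm:A}
Let $F$ be multiplicative or elliptic, let $b$ be arbitrary, and take the Hamiltonian attached to the coordinate \eqref{eq:tg}. For every strict partition $\lambda$, the fermionic monomials \eqref{eq:ket} and \eqref{eq:bra} satisfy
\[
P_\lambda=\Omega(\ket\lambda_P),\quad Q_\lambda=\Omega(\ket\lambda_Q),\quad
\hat q_\lambda=\chi({}_q\bra\lambda),\quad \hat p_\lambda=\chi({}_p\bra\lambda).
\]
Each skew function $\hat q_{\lambda/\mu}$ and $\hat p_{\lambda/\mu}$ is a single Pfaffian with explicit entries.
\end{thm}

The hypothesis on $F$ cannot be weakened, even if we put $b=0$, allow any Hamiltonian, and ask only for purity.

\begin{thm}\label{thm:B}
Let $F$ be a formal group law over a field of characteristic zero, and let $b=0$.
\begin{enumerate}
\item There is a Hamiltonian for which every $P_\lambda$ is the image of a pure vector if and only if $F$ is twisted elliptic. The same holds for $Q_\lambda$.
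\item There is a Hamiltonian for which every $\hat q_\lambda$ is the image of a pure covector if and only if $F$ is multiplicative or elliptic. The same holds for $\hat p_\lambda$.
\end{enumerate}
\end{thm}

In particular, no such presentation exists for the universal formal group law. The duals can nevertheless be extracted from an explicit generating function for every $F$ and $b$ (Proposition \ref{prop:univ}).

Sections \ref{sec:pre} and \ref{sec:def} fix the notation, and Section \ref{sec:PQ} treats $P_\lambda$ and $Q_\lambda$. Section \ref{sec:dual} treats the duals. The main point there is that the $j$-th negative power of the shift operator creates at most $j$ fermions of positive index from the vacuum. This reduces duality to a determinant, and removes the scalar correction terms needed for $gp_\lambda$ in \cite{Iwao}. Section \ref{sec:conv} derives Theorem \ref{thm:B} from Pl\"ucker relations for partitions with at most three rows. The appendix reduces an arbitrary Hamiltonian to one given by a change of coordinate.

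\subsection{Related works}

The interlacing of fermions and shift operators in \eqref{eq:ket} is due to Iwao \cite{IwaoQ,Iwao}. For the multiplicative law, presentations of $GQ_\lambda(x|b)$, $GP_\lambda(x|b)$ and $gq_\lambda(y|b)$, and a Pfaffian for $gq_\lambda(y|b)$, are proved in \cite{BIIY}. (Their $GP$ and $gq$ correspond to $b_1=0$ in our notation.) Corollary \ref{cor:gp} rewrites our presentation of $gp_\lambda(y|b)$ in the form used in \cite{Iwao}. We have not compared it term by term with the expression conjectured in \cite{BIIY}. Lewis and Marberg \cite{LM} gave plane partition formulas for the non-equivariant skew duals.

Pfaffian formulas for $GP_\lambda$ and $GQ_\lambda$ go back to \cite{HIMN}, and were generalized to algebraic cobordism in \cite{HM}. You \cite{You} and Rozhkovskaya \cite{Roz} proved that the classical and the multiparameter $Q$-functions, respectively, are BKP tau functions. After the change of coordinate \eqref{eq:tg}, the elliptic case of Theorem \ref{thm:A} is a power series analogue of Okada's theory of generalized $P$-functions \cite{Okada}. Theorem \ref{thm:B} may be compared with the theorem of Bressler and Evens \cite{BE}, in which the braid relations single out the multiplicative laws alone.

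\section{Preliminaries}\label{sec:pre}

The facts recalled in this section are classical; see \cite{DJKM}, \cite[\S6]{JM} and \cite{You}. We work over a commutative $\QQ$-algebra $R$. A \textit{formal basis} of a completed module is a family tending to zero in which every element has a unique infinite expansion, with continuous coefficient functionals.

\subsection{Fock space}

The neutral fermions satisfy $[\phi_m,\phi_n]_+=2(-1)^m\delta_{m+n,0}$. We have $\phi_{-n}\ket0=0$ and $\bra0\phi_n=0$ for $n>0$, with $\langle0|0\rangle=1$ and $\bra0\phi_0\ket0=0$. The anti-involution $*$ is given by $\phi_n^*=(-1)^n\phi_{-n}$. The completed Fock space $\widehat\FF$ has the formal basis $\phi_{n_1}\cdots\phi_{n_m}\ket0$, where $n_1>\dots>n_m\ge0$. It is graded by the parity of $m$. Its continuous dual is denoted by $\FF^*$.

We use the standard passage from type $B$ to type $D$ spinors (see \cite{KvdL}). Define $\eta A\ket0=(-1)^mA\phi_0\ket0$ for a word $A$ of length $m$ in the $\phi_n$. Then $\eta$ anticommutes with every $\phi_n$, and $\eta^2=-1$ and $\bra0\eta=-\bra0\phi_0$. In particular,
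\begin{equation}\label{eq:move}
\bra0A\phi_0\ket0=\bra0\phi_0A\ket0 .
\end{equation}
Put
\[
\psi_0=\tfrac12(\phi_0+\eta),\quad \psi_0^\dagger=\tfrac12(\phi_0-\eta),\qquad
\psi_n=\tfrac12\phi_n,\quad \psi_n^\dagger=\phi_n^*\quad(n>0).
\]
The only nonzero anticommutators among these operators are $[\psi^\dagger_n,\psi_n]_+=1$. Moreover $\psi_n^\dagger\ket0=0$ and $\bra0\psi_n=0$ for all $n\geq0$. Thus $\widehat\FF$ is the completed exterior algebra on $\psi_0,\psi_1,\dots$.

For $f=\sum c_nt^n\in R((t))$ put $\phi(f)=\sum c_n\phi_n$. If $f\in R[[t]]$, put also $\psi(f)=\sum c_n\psi_n=\frac12(\phi(f)+f(0)\eta)$. For a continuous functional $L$ on $R[[t]]$, put $\psi^\dagger(L)=\sum L(t^n)\psi_n^\dagger$, so that $[\psi^\dagger(L),\psi(f)]_+=L(f)$. A functional given only on $tR[[t]]$ is extended by $L(1)=0$.

\subsection{Currents and shift operators}

For odd $m$, the currents $J_m=\frac14\sum_i(-1)^i\phi_{-i-m}\phi_i$ satisfy $[J_m,\phi_n]=\phi_{n-m}$ and $[J_m,J_n]=\frac m2\delta_{m+n,0}$. Let $u=(u_1,u_2,\dots)$, and put
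\[
H=2\sum_{n\text{ odd}}\frac{p_n(u)}nJ_n,\qquad \sigma(v)=\bra0(1+\phi_0)e^Hv .
\]
The map $\sigma$ sends each of $\widehat\FF_{even}$ and $\widehat\FF_{odd}$ bijectively onto $R[[p_1,p_3,\dots]]$. For a strict partition $\lambda$ and $a=0,1$, it sends $\psi_{\lambda_1}\cdots\psi_{\lambda_r}\phi_0^a\ket0$ to the classical Schur $P$-function $P^{cl}_\lambda(u)$. The field $\gamma(z)=\sum_{n\in\ZZ}z^n\phi_n^*$ satisfies
\begin{equation}\label{eq:fields}
\bra0\gamma(u_n)\cdots\gamma(u_1)v=\prod_{i<j}\frac{u_i-u_j}{u_i+u_j}\cdot\sigma(v)(u_1,\dots,u_n)
\end{equation}
whenever $v$ has the parity of $n$. The fractions are expanded in $u_j/u_i$.

Let $w\in1+tR[[t]]$ satisfy $w(t)w(-t)=1$, and write $\log w=\sum_{n\text{ odd}}c_nt^n$. The \textit{shift operator} of $w$ is $E(w)=\exp(\sum c_nJ_{-n})$. It is multiplicative in $w$, commutes with $\eta$, and fixes $\bra0$. The commutation relations give
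\begin{equation}\label{eq:E}
\begin{gathered}
E(w)\phi(f)=\phi(wf)E(w),\qquad E(w)\psi(f)=\psi(wf)E(w),\\
\sigma(E(w)v)=\prod_iw(u_i)\cdot\sigma(v).
\end{gathered}
\end{equation}

\subsection{Wick's theorem}

By a \textit{fermion} we mean an operator $\phi(f)+c\eta$. Conjugation by $E(w)$ preserves fermions. Hence, for fermions $A_1,\dots,A_{2m}$, Wick's theorem gives
\begin{equation}\label{eq:Wick}
\bra0A_{2m}\cdots A_1E(w)\ket0=\Pf\big(\bra0A_jA_iE(w)\ket0\big)_{i<j}.
\end{equation}
The field $\gamma(z)$ is $\sum_{n\ge0}z^n\psi^\dagger_n$ plus a combination of the $\psi_n$. Therefore the case $n=2$ of \eqref{eq:fields} gives
\begin{equation}\label{eq:two}
\bra0\psi^\dagger(L')\psi^\dagger(L)E(w)\ket0=(L\otimes L')M_w,\qquad
M_w=\big(w(t)w(t')-1\big)\frac{t-t'}{t+t'} .
\end{equation}
Here $M_w$ is a power series, $L$ acts on $t$, and $L'$ acts on $t'$.

\subsection{Pure vectors}\label{sec:pure}

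Let $\mathbb B=\sum_{n\ge0}(\psi_n\otimes\psi_n^\dagger+\psi_n^\dagger\otimes\psi_n)$.

\begin{defi}
A vector $v$ is \textit{pure} if $\mathbb B(v\otimes v)=0$, and a covector $\xi$ is \textit{pure} if $(\xi\otimes\xi)\mathbb B=0$. A \textit{fermionic monomial} is the result of applying finitely many fermions and shift operators to $\ket0$ or to $\bra0$.
\end{defi}

For even $v$, purity is the BKP bilinear identity $\sum_n(-1)^n\phi_nv\otimes\phi_{-n}v=\eta v\otimes\eta v$. Write $v^{[m]}$ for the component of exterior degree $m$.

\begin{lemma}\label{lem:pure}
Fermionic monomials are pure. If $v$ is a pure vector or covector, and $v^{[m-2]}=0$ or $v^{[m+2]}=0$, then $v^{[m]}$ satisfies the Pl\"ucker relations.
\end{lemma}

\begin{proof}
The operator $\mathbb B$ is the canonical tensor of the anticommutator form. It therefore commutes with $A\otimes A$ for each fermion $A$, and with $J_n\otimes1+1\otimes J_n$. Since the vacua are pure, the first claim follows. The component of bidegree $(m+1,m-1)$ of $\mathbb B(v\otimes v)$ is
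\[
\sum_n\psi_nv^{[m]}\otimes\psi_n^\dagger v^{[m]}+\sum_n\psi_n^\dagger v^{[m+2]}\otimes\psi_nv^{[m-2]},
\]
and the vanishing of the first sum is the system of Pl\"ucker relations. For covectors, exchange the roles of $\psi_n$ and $\psi_n^\dagger$.
\end{proof}

\section{$F$-deformed operators and functions}\label{sec:def}

\subsection{Formal group laws}

Let $F$ be a formal group law over $R$. Capital letters denote logarithms: $x=\exp_FX$, $z=\exp_FZ$, and so on. Put
\[
x\ominus z=x\oplus\bar z,\qquad \omega(x,z)=\frac{x\oplus z}{x\ominus z}.
\]
A series $f$ is \textit{odd} if $f(\bar x)=-f(x)$. An \textit{odd coordinate} is an odd series whose linear coefficient is invertible; an example is $X$. Once an odd coordinate $t$ is chosen, we identify $R((t))$ with $R((x))$.

When $F$ is twisted elliptic, we choose
\begin{equation}\label{eq:tg}
t=\frac{\sn X}{\sn'X},\qquad g=e^{2\alpha X},\qquad E=E(g).
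\end{equation}
Euler's addition formula
$\sn(X+Z)=(\sn X\sn'Z+\sn'X\sn Z)/(1-\varepsilon\sn^2X\sn^2Z)$
then gives
\begin{equation}\label{eq:factor}
\omega(x,z)=\frac{t(x)+t(z)}{t(x)-t(z)}\,g(z).
\end{equation}
For the elliptic law, $t=x/\sqrt{1-2\delta x^2+\varepsilon x^4}$ and $g=1$. For the multiplicative law, $t=x/(1+\frac\beta2x)$ and $g=1+\beta x$, and $E$ is the operator $e^\Theta$ of \cite{Iwao}.

\subsection{The four families}\label{sec:families}

We take the $b_i$ in a nilpotent ideal of $R$. Formal parameters are covered by working over $R_0[b]/(b)^N$ for all $N$. Put $[x|b]^k=\prod_{j=1}^k(x\oplus b_j)$. We treat two types at once, using the following notation.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{type}&S_\lambda&\hat s_\lambda&f_k&W&a_k&d\\\hline
P&P_\lambda&\hat q_\lambda&[x|b]^k\quad(k\ge0)&R[[x]]&\bar b_{k+1}&2\\
Q&Q_\lambda&\hat p_\lambda&(x\oplus x)[x|b]^{k-1}\quad(k\ge1)&xR[[x]]&\bar b_k&1
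\end{array}
\]
We have $f_{k+1}=(x\ominus a_k)f_k$, and the $f_k$ form a formal basis of $W$. Let $L_k$ be the dual functionals, so that $L_k(f_m)=\delta_{k,m}$. They are given by Newton interpolation. If $k_0\in\{0,1\}$ is the first index, then
\[
L_k(f_{k_0}h)=(\partial_{k-1}\cdots\partial_{k_0}h)(a_k),\qquad \partial_jh=\frac{h-h(a_j)}{x\ominus a_j}.
\]
For the multiplicative law,
\begin{equation}\label{eq:res}
L_k(f)=(1+\beta\bar a_k)\Res\frac{f\,dx}{f_{k+1}},
\end{equation}
where $\Res$ is the formal residue on $R((x))$. Indeed, $f_m/f_{k+1}$ is a polynomial for $m>k$, lies in $x^{-2}R[x^{-1}]$ for $m<k$, and has residue $(1+\beta\bar a_k)^{-1}$ for $m=k$.

For a strict partition $\lambda$ of length $r\le n$, the definition in \cite{NNdual} is
\begin{equation}\label{eq:S}
S_\lambda(x_1,\dots,x_n)=\frac1{(n-r)!}\sum_{\pi\in\mathfrak S_n}\pi\Bigg(\prod_{i=1}^rf_{\lambda_i}(x_i)\prod_{i=1}^r\prod_{j=i+1}^n\omega(x_i,x_j)\Bigg).
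\end{equation}
We set it to zero for $n<r$. The substitution $(x_{n-1},x_n)=(z,\bar z)$ gives the same expression in $n-2$ variables, and $S_\lambda$ is the limit over even $n$. When $b=0$, the parity of $n$ is irrelevant.

Let $\widehat\Gamma_F$ be the ring of symmetric series $\Psi$ with $\Psi(z,\bar z,x_3,\dots)=\Psi(x_3,\dots)$. In any odd coordinate $t$, this is the classical cancellation property \cite[\S2]{Pra}. So $\widehat\Gamma_F$ is the power series ring in the sums $\sum_it(x_i)^n$ with $n$ odd. Modulo the $b_i$, the lowest term of $S_\lambda$ is $P_\lambda^{cl}$ or $Q_\lambda^{cl}$. Hence the $S_\lambda$ form a formal basis of $\widehat\Gamma_F$, as in \cite{NNdual}. With
\[
\Delta(x)=\prod_j\frac{1-\bar xy_j}{1-xy_j},
\]
the identity \eqref{eq:Cauchy} reads $\prod_i\Delta(x_i)=\sum_\lambda S_\lambda\hat s_\lambda$.

\subsection{Boson-fermion correspondence}\label{sec:BF}

\begin{defi}
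A \textit{Hamiltonian} for $F$ is an operator
\[
\mathcal H=2\sum_{n\text{ odd}}\frac{J_n}n\sum_it_n(x_i),
\]
where $t_1,t_3,\dots$ is any formal basis of the odd series. The Hamiltonian attached to an odd coordinate $t$ has $t_n=t^n$. We define
\[
\Omega(v)=\bra0e^{\mathcal H}v\quad(v\in\widehat\FF_{even}),\qquad
\chi(\xi)=\xi\Big(\Omega^{-1}\prod_i\Delta(x_i)\Big)\quad(\xi\in\FF^*_{even}).
\]
\end{defi}

The map $\Omega$ is a bijection onto $\widehat\Gamma_F$. Write $\log\Delta(x)=\sum_nT'_n\,t_n(x)$. Then
\begin{equation}\label{eq:chi}
\chi(\xi)=\xi\,e^{\sum T_n'J_{-n}}\ket0=\bra0e^{\sum T'_nJ_n}\xi^* .
\end{equation}
For $t_n=X^n$ we have $T'_n=\frac2np_n(y)+(\text{lower degrees})$, and other choices differ by an invertible linear substitution. So the $T'_n$ are algebraically independent, and $\chi$ is injective. For the Hamiltonian attached to a coordinate, $\chi(\xi)=\xi E(\Delta)\ket0$. For the multiplicative law and the coordinate \eqref{eq:tg}, these are the two correspondences of \cite{Iwao}, once $\xi$ is identified with $\xi^*$.

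Let $v_\lambda=\Omega^{-1}(S_\lambda)$, and let $\xi_\mu$ be the dual covectors, so that $\xi_\mu(v_\lambda)=\delta_{\lambda,\mu}$. By \eqref{eq:Cauchy},
\begin{equation}\label{eq:xi}
\hat s_\mu=\chi(\xi_\mu).
\end{equation}

\section{$P_\lambda$ and $Q_\lambda$-functions}\label{sec:PQ}

Let $F$ be twisted elliptic, and use the Hamiltonian attached to \eqref{eq:tg}. For a strict partition of length $r$, put
\begin{equation}\label{eq:ket}
\begin{aligned}
\ket\lambda&=\psi(f_{\lambda_1})E\,\psi(f_{\lambda_2})E\cdots\psi(f_{\lambda_r})E\,\phi_0^r\ket0\\
&=\psi(f_{\lambda_1})\psi(gf_{\lambda_2})\cdots\psi(g^{r-1}f_{\lambda_r})E^r\phi_0^r\ket0 .
\end{aligned}
\end{equation}
This is $\ket\lambda_P$ or $\ket\lambda_Q$ according to the type.

\begin{thm}\label{thm:PQ}
For every twisted elliptic law and all $b$, we have $S_\lambda=\Omega(\ket\lambda)$.
\end{thm}

\begin{proof}
Let $v$ have the parity of $n-1$. Apply \eqref{eq:fields} to $\psi(f)Ev$ with $u_i=t(x_i)$, and move $\psi(f)$ to the left using $[\gamma(u_i),\psi(f)]_+=f(x_i)$. By \eqref{eq:E} and \eqref{eq:factor}, we obtain
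\[
\sigma(\psi(f)Ev)(u_1,\dots,u_n)=\sum_{i=1}^nf(x_i)\prod_{j\ne i}\omega(x_i,x_j)\cdot\sigma(v)(u_1,\dots,\widehat{u_i},\dots,u_n).
\]
Take $n$ even and apply this identity $r$ times. Since $\sigma(\phi_0^r\ket0)=1$, the result is \eqref{eq:S}.
\end{proof}

\section{$\hat p_\lambda$ and $\hat q_\lambda$-functions}\label{sec:dual}

In \S\ref{sec:dualferm} and \S\ref{sec:Pf}, the law $F$ is multiplicative or elliptic. We put $\beta=0$ in the elliptic case, so that in both cases
\[
g=1+\beta x=\frac{1+\beta t/2}{1-\beta t/2}.
\]

\subsection{Fermionic presentation}\label{sec:dualferm}

In type $P$ we append a part $0$ to every partition of odd length, so that the number of parts is even. In type $Q$ we append nothing. For $h\in R[[x]]$, let $L_kh$ denote the functional $f\mapsto L_k(hf)$ on $W$. If $\mu$ has $s$ parts, put
\begin{equation}\label{eq:bra}
\bra\mu=\bra0\phi_0^s\,\psi^\dagger(L_{\mu_s}g^{1-d})\,\psi^\dagger(L_{\mu_{s-1}}g^{2-d})\cdots\psi^\dagger(L_{\mu_1}g^{s-d})\,E^{d-s}.
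\end{equation}
This is ${}_q\bra\mu$ in type $P$ and ${}_p\bra\mu$ in type $Q$.

\begin{thm}\label{thm:dual}
We have $\langle\mu|\lambda\rangle=\delta_{\lambda,\mu}$, and hence $\hat s_\mu=\chi(\bra\mu)$.
\end{thm}

We need two lemmas. The second is the determinant argument familiar from the duality of Grothendieck polynomials in type $A$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item For $j\ge0$ and $a=0,1$, each basis vector occurring in $E^{\pm j}\phi_0^a\ket0$ has at most $j$ factors $\psi_n$ with $n>0$.
\item In type $P$, appending a part $0$ to a partition of odd length does not change \eqref{eq:ket}.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:E} and the classical Cauchy identity \cite[\S III.8]{Mac},
\[
\sigma(E^{\pm j}\phi_0^a\ket0)=\prod_i\Big(\frac{1\pm\beta u_i/2}{1\mp\beta u_i/2}\Big)^j
=\sum_\nu P^{cl}_\nu(u)\,Q^{cl}_\nu\big(\underbrace{\pm\tfrac\beta2,\dots,\pm\tfrac\beta2}_j\big).
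\]
Only partitions with $\ell(\nu)\le j$ contribute, which proves (1). In particular, $E\ket0-\ket0$ is a combination of vectors $\psi_n\psi_0\ket0$. Thus $\psi(f_0)E\ket0=\psi_0\ket0=\phi_0\ket0$, which proves (2).
\end{proof}

\begin{lemma}\label{lem:det}
If $\lambda$ and $\mu$ both have $r$ parts, then $\det\big(L_{\mu_i}(g^{j-i}f_{\lambda_j})\big)_{1\le i,j\le r}=\delta_{\lambda,\mu}$.
\end{lemma}

\begin{proof}
We use two vanishing properties.
\begin{itemize}
\item[(A)] $L_m(hf_n)=0$ for $m<n$ and any $h\in R[[x]]$. Indeed, $f_n,f_{n+1},\dots$ is a formal basis of $f_nR[[x]]$.
\item[(B)] $L_m(g^af_n)=0$ for $a\ge0$ and $m>n+a$. This is clear if $g=1$. For the multiplicative law it follows from $xf_n\in Rf_n+Rf_{n+1}$.
\end{itemize}
If $\mu_k<\lambda_k$ for some $k$, the entries with $i\ge k\ge j$ vanish by (A). If $\mu_k>\lambda_k$, the entries with $i\le k\le j$ vanish by (B), since
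\[
\mu_i\ge\mu_k+k-i>\lambda_k+k-i\ge\lambda_j+j-i .
\]
In either case there is a zero block whose side lengths add up to $r+1$, so the determinant vanishes. If $\lambda=\mu$, the matrix is unitriangular by (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Let $\lambda$ have $r$ parts. By Lemma \ref{lem:count} (2) and \eqref{eq:E},
\[
E^{d-s}\ket\lambda=\psi(g^{d-s}f_{\lambda_1})\cdots\psi(g^{d-s+r-1}f_{\lambda_r})\,E^{-(s-r-d)}\phi_0^r\ket0 .
\]
Call a factor $\psi_n$ a \textit{particle} if $t^n\in W$. Thus $\psi_0$ is a particle in type $P$ but not in type $Q$. The covector $\bra\mu E^{s-d}$ annihilates every basis vector whose number of particles differs from $s$.

(i) If $r>s$, every term of the vector above has more than $s$ particles. Hence $\langle\mu|\lambda\rangle=0$.

(ii) If $r<s$, then $j=s-r-d\ge0$, because $r$ and $s$ are even in type $P$. By Lemma \ref{lem:count} (1), every term has at most $r+j+(d-1)=s-1$ particles. Hence $\langle\mu|\lambda\rangle=0$.

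(iii) If $r=s$, only the term $\phi_0^r\ket0$ of $E^d\phi_0^r\ket0$ contributes. The pairing is then the determinant of the anticommutators
\[
(L_{\mu_i}g^{s+1-d-i})(g^{d-s+j-1}f_{\lambda_j})=L_{\mu_i}(g^{j-i}f_{\lambda_j}).
\]
It equals $\delta_{\lambda,\mu}$ by Lemma \ref{lem:det}.

Theorem \ref{thm:PQ} now shows that $\bra\mu=\xi_\mu$, and \eqref{eq:xi} completes the proof.
\end{proof}

For the multiplicative law we can recover the shape of the formula in \cite{Iwao}. Write $e^\theta=E^*$ and $e^{\mathcal H^{[\beta]}}=E(\Delta)^*$. Since $t^{-1}=x^{-1}+\beta/2$, we may define
\[
h_k=\frac{1+\beta b_k}{2[x|b]^k}=\sum_{n\ge0}h_{k,n}t^{-n},\qquad
\Phi_k=\sum_{n\ge0}h_{k,n}\phi_n,\qquad
c_k=h_{k,0}=\frac{1+\beta b_k}2\prod_{j=1}^k\frac{-\beta}{2+\beta b_j}.
\]

\begin{cor}\label{cor:gp}
For a strict partition $\lambda$ of length $r$,
\[
gp_\lambda(y|b)=\bra0e^{\mathcal H^{[\beta]}}(\Phi_{\lambda_1}-c_{\lambda_1})e^{-\theta}(\Phi_{\lambda_2}-c_{\lambda_2})\cdots e^{-\theta}(\Phi_{\lambda_r}-c_{\lambda_r})(1+\phi_0)\ket0 .
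\]
\end{cor}

\begin{proof}
Since $dt/t=2\,dx/(x\oplus x)$, equation \eqref{eq:res} says that $L_k(f)$ is the coefficient of $t^0$ in $h_kf$. For $0\le j\le k$, the series $g^jh_k$ is a polynomial in $x^{-1}$, and its value at $x^{-1}=-\beta/2$ is $(-1)^jc_k$. By \eqref{eq:E},
\[
E^{-j}(\Phi_k^*-c_k)E^j=\psi^\dagger(L_kg^j)+c_k\big((-1)^j\phi_0-1\big).
\]
Apply $*$ to the asserted formula and move each $E^{-1}$ to the right. The factor with $k=\lambda_i$ is conjugated with $j=r-i<k$. The covector $\bra0(1+\phi_0)$, followed by $j$ operators $\psi_n^\dagger$ with $n>0$, is an eigenvector of $\phi_0$ with eigenvalue $(-1)^j$. So the terms $c_k((-1)^j\phi_0-1)$ drop out one after another. The even part of the remaining covector is ${}_p\bra\lambda$.
\end{proof}

\subsection{Pfaffian formulas}\label{sec:Pf}

Define the skew functions by $\hat s_\lambda(y,y')=\sum_\mu\hat s_{\lambda/\mu}(y)\hat s_\mu(y')$, so that $\hat s_{\lambda/\emptyset}=\hat s_\lambda$. Let $\lambda$ and $\mu$ have $r$ and $s$ parts, with the convention of \S\ref{sec:dualferm}. Put
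\[
w=\Delta\,g^{d-r+s},\qquad L^{(i)}=L_{\lambda_i}g^{r+1-d-i},\qquad
M=\begin{cases}M_w&(\text{type }P),\\ M_w-w(t)+w(t')&(\text{type }Q),\end{cases}
\]
with $M_w$ as in \eqref{eq:two}. Take the ordered index set $s'<\dots<1'<1<\dots<r$, and add a last index $\infty$ if $r+s$ is odd.

\begin{thm}\label{thm:Pf}
We have $\hat s_{\lambda/\mu}=\Pf A$, where the entries of $A$ above the diagonal are
\[
A_{j',i}=L_{\lambda_i}(g^{j-i}\Delta f_{\mu_j}),\qquad
A_{i,j}=(L^{(i)}\otimes L^{(j)})M,\qquad
A_{i,\infty}=L^{(i)}(w-1),
\]
and zero otherwise.
\end{thm}

\begin{proof}
By \eqref{eq:Cauchy} and Theorem \ref{thm:PQ}, $E(\Delta)\ket0=\sum_\mu\hat s_\mu\ket\mu$. The series $\Delta$ is multiplicative in the alphabet $y$. Hence Theorem \ref{thm:dual} gives $\hat s_{\lambda/\mu}=\bra\lambda E(\Delta)\ket\mu$. Move all shift operators to the right. If $s$ is odd, we are in type $Q$, where $\eta$ does not occur, and we also apply \eqref{eq:move}. This gives
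\[
\hat s_{\lambda/\mu}=\bra0\phi_0^{r+s}\,\psi^\dagger(L^{(r)})\cdots\psi^\dagger(L^{(1)})\,\psi(\tilde f_1)\cdots\psi(\tilde f_s)\,E(w)\ket0,
\]
where $\tilde f_j=\Delta g^{d-r+j-1}f_{\mu_j}$. Now use $\bra0\phi_0=\bra0\psi_0^\dagger$ and \eqref{eq:Wick}. The contractions involving a $\psi(\tilde f_j)$ are anticommutators, because $\bra0\psi(\tilde f_j)=0$. The others are given by \eqref{eq:two}. In type $Q$ the $L^{(i)}$ kill constants, and $M_w(t,0)=w(t)-1$. This yields the stated entries.
\end{proof}

\begin{example}
For the multiplicative law and $b=0$, put $w_i=\Delta(z_i)(1+\beta z_i)^{1-r}$, where $r=\ell(\lambda)$. Then
\[
gp_\lambda=[z_1^{\lambda_1}\cdots z_r^{\lambda_r}]\ \prod_{i=1}^r\frac{(1+\beta z_i)^{r-i}}{2+\beta z_i}\cdot
\Pf\Big((w_iw_j-1)\frac{z_i-z_j}{z_i\oplus z_j}-w_i+w_j\Big)_{i<j}.
\]
If $r$ is odd, the matrix is bordered by a last column $(w_i-1)_i$. This replaces the sum of $2^r$ terms in \cite{Iwao}. In one variable $y$, Theorem \ref{thm:Pf} gives $gp_{(2,1)}=-\beta y^2$, $gq_{(2,1)}=-4\beta y^2$ and $gp_{(2,1)/(1)}=y^2$, in agreement with \cite{LM}.

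For the elliptic law $g=1$, so Schur's Pfaffian formula holds unchanged for all $b$: we have $\hat s_\lambda=\Pf(\hat s_{(\lambda_i,\lambda_j)})_{i<j}$, with a part $0$ appended when the length is odd.
\end{example}

\subsection{Generating function for an arbitrary formal group law}

Now let $F$ be arbitrary, and append no zero parts. Put $o=\bar b_1$ in type $P$ and $o=0$ in type $Q$. For $J\subseteq\{1,\dots,r\}$, let $z_J=(z_j)_{j\in J}$. Let $z_J^+$ be this list, with $o$ appended if $|J|$ is odd. For $I\subseteq J$, put
\[
\omega_{I,J}=\prod_{i\in I}\ \prod_{u\in z_J^+\setminus z_I}\omega(z_i,u).
\]
Define
\[
\mathcal G_r=\frac1{\prod_if_1(z_i)\prod_{i<j}(z_i\oplus z_j)}
\sum_{\substack{m\ge0\\ I_0\subsetneq\dots\subsetneq I_m=\{1,\dots,r\}}}(-1)^m\,
\frac{\omega_{I_0,I_1}\cdots\omega_{I_{m-1},I_m}}{\omega_{I_0,I_0}\cdots\omega_{I_m,I_m}}\prod_{u\in z^+_{I_0}}\Delta(u).
\]
For a symmetric series $\Psi(z_1,\dots,z_n)$, put $\mathsf R_k\Psi=\Psi(z_1,\dots,z_{n-1},a_k)$ and
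\[
\mathsf D_k\Psi=\frac{\Psi}{\prod_i(z_i\ominus a_k)}-\sum_{j=1}^n\frac{(\mathsf R_k\Psi)(z_1,\dots,\widehat{z_j},\dots,z_n)}{(z_j\ominus a_k)\prod_{i\ne j}(z_i\ominus z_j)}.
\]

\begin{prop}\label{prop:univ}
The expression $\mathcal G_r$ is a symmetric power series. For a strict partition $\mu$ of length $r\ge1$, we have
\[
\hat s_\mu=\mathsf O_{\mu_1}\cdots\mathsf O_2\mathsf O_1\,\mathcal G_r,
\]
where $\mathsf O_k=\mathsf R_k$ if $k$ is a part of $\mu$, and $\mathsf O_k=\mathsf D_k$ otherwise.
\end{prop}

\begin{proof}
Let $C_I=\sum_{\ell(\lambda)=|I|}\hat s_\lambda\,S_\lambda(z_I)$, where $S_\lambda(z_I)$ is given by \eqref{eq:S}. Since $f_k(o)=0$ for $k\ge1$, evaluating \eqref{eq:Cauchy} at $z_J^+$ gives
\[
\prod_{u\in z_J^+}\Delta(u)=\sum_{I\subseteq J}C_I\,\omega_{I,J}.
\]
Solving this triangular system shows that the sum over chains is $C_{\{1,\dots,r\}}$. Hence $\mathcal G_r=\sum_{\ell(\lambda)=r}\hat s_\lambda\,Y^{(1)}_\lambda$. Here, for $\lambda$ with $n$ parts, all at least $k$, we use the symmetric power series
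\[
Y^{(k)}_\lambda=\sum_{\pi\in\mathfrak S_n}\pi\Bigg(\frac{\prod_i(f_{\lambda_i}/f_k)(z_i)}{\prod_{i<j}(z_i\ominus z_j)}\Bigg).
\]

If $\lambda_n>k$, then $Y_\lambda^{(k)}=\prod_i(z_i\ominus a_k)\,Y^{(k+1)}_\lambda$. So $\mathsf R_kY_\lambda^{(k)}=0$ and $\mathsf D_kY_\lambda^{(k)}=Y_\lambda^{(k+1)}$. If $\lambda=(\nu,k)$, then
\[
Y_\lambda^{(k)}=\sum_j\prod_{i\ne j}\frac{z_i\ominus a_k}{z_i\ominus z_j}\cdot Y_\nu^{(k+1)}(z_1,\dots,\widehat{z_j},\dots,z_n).
\]
So $\mathsf R_kY_\lambda^{(k)}=Y^{(k+1)}_\nu$ and $\mathsf D_kY_\lambda^{(k)}=0$. It follows that $\mathsf O_{\mu_1}\cdots\mathsf O_1Y^{(1)}_\lambda=\delta_{\lambda,\mu}$.
\end{proof}

\section{Classification of the formal group laws}\label{sec:conv}

From now on $R$ is a field and $b=0$. Thus $f_m=\rho x^m$ for an invertible series $\rho$. The ``if'' parts of Theorem \ref{thm:B} follow from Theorems \ref{thm:PQ} and \ref{thm:dual} and Lemma \ref{lem:pure}. For the converse, fix a type and a Hamiltonian. Since $\Omega$ and $\chi$ are injective, the hypothesis is that all $v_\lambda$ are pure, or that all $\xi_\lambda$ are pure. The following lemma is proved in the appendix.

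\begin{lemma}\label{lem:rigid}
If all $v_{(m)}$ are pure, or all $\xi_{(m)}$ are pure, then the Hamiltonian is attached to an odd coordinate $t$.
\end{lemma}

Rescaling $t$ amounts to $\psi_n\mapsto c^n\psi_n$ and $\psi_n^\dagger\mapsto c^{-n}\psi_n^\dagger$, which preserves $\mathbb B$. So we may assume $t=x+\cdots$. Put
\[
K(x,z)=\omega(x,z)\,\frac{t(x)-t(z)}{t(x)+t(z)}.
\]
Both $x\oplus z$ and $t(x)+t(z)$ are unit multiples of $x-\bar z$, and similarly for the differences. Hence $K$ is an invertible power series, and $K(x,0)=1$.

\subsection{Pl\"ucker relations}

Let $V^r$ be the completed $r$-th exterior power of $xR[[x]]$. We view its elements as alternating series through $h_1\wedge\dots\wedge h_r=\det(h_j(x_i))$. Identify $\widehat\FF_{even}$ with $\prod_rV^r$ by
\[
\psi(h_1)\cdots\psi(h_r)\phi_0^r\ket0\longleftrightarrow h_1\wedge\dots\wedge h_r,
\]
and write $v^r$, $\xi^r$ for the components of a vector or covector. Then $v^{[2]}=v^2+v^1\wedge\psi_0$. By Lemma \ref{lem:pure}, a pure vector or covector $v$ with $v^0=0$ satisfies
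\begin{equation}\label{eq:Pl}
v^2\wedge v^2=0,\qquad v^1\wedge v^2=0 .
\end{equation}

The series $S_\lambda$ vanishes in fewer than $\ell(\lambda)$ variables, and its lowest term is a nonzero multiple of $P^{cl}_\lambda$. Hence the $v_\lambda$ with $\ell(\lambda)\ge r$ form a formal basis of $\prod_{j\ge r}V^j$. It follows that $\xi_\mu^r=0$ for $r>\ell(\mu)$, and that $\xi_\mu$ kills all series of order greater than $|\mu|$. Moreover $v_\mu^0=0$ and $\xi_\mu^0=0$ for $\mu\neq\emptyset$.

If $v^0=0$, the classical $P$-functions in one and two variables give
\[
\Omega(v)(x)=v^1(x),\qquad \Omega(v)(x,z)=\frac{t(x)+t(z)}{t(x)-t(z)}\big(v^2(x,z)+v^1(x)-v^1(z)\big).
\]
Write $\Alt h=h(x,z)-h(z,x)$. Comparison with \eqref{eq:S} gives
\begin{equation}\label{eq:low}
v^1_{(m)}=f_m,\qquad v^2_{(m)}=\Alt\big(f_m(x)(K-1)\big),\qquad v^2_{(m,n)}=\Alt\big(f_m(x)f_n(z)K\big).
\end{equation}

\begin{lemma}\label{lem:K}
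If all $v_{(m)}$ are pure, or all $\xi_\mu$ with $\ell(\mu)=2$ are pure, then $K(x,z)$ does not depend on $x$.
\end{lemma}

\begin{proof}
In the first case, \eqref{eq:Pl} gives $v_{(m)}^2=f_m\wedge h$ for some $h$. By \eqref{eq:low}, the series $f_m(x)(K(x,z)-1-h(z))$ is then symmetric, and so it is divisible by $z^m$. Thus $K$ is independent of $x$ modulo $z^m$, for every $m$.

In the second case, write $1/K=\sum\kappa_{i,j}x^iz^j$, with $\kappa_{i,j}=0$ if an index is negative. We have $\kappa_{i,0}=\delta_{i,0}$. Fix $i,j\ge1$, put $c=j+1$, choose $a>c+2i$, and let $\xi=\xi^2_{(a,c)}$. For $m\ge a-i$ and $n\ge1$, expand
\[
f_m\wedge f_n=\sum_{m'\ge m,\ n'\ge n}\kappa_{m'-m,\,n'-n}\Alt\big(f_{m'}(x)f_{n'}(z)K\big).
\]
The terms with $n'\ge m'$ have order at least $2m>a+c$, so $\xi$ kills them. The other terms are multiples of $v^2_{(m',n')}$. Therefore $\xi(f_m\wedge f_n)=\kappa_{a-m,\,c-n}$. In particular $\xi(f_a\wedge f_{a-i})=0$. Evaluating $\xi\wedge\xi=0$ on $f_a,f_{a-i},f_c,f_1$ now gives
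\[
\kappa_{0,0}\kappa_{i,j}=\kappa_{0,j}\kappa_{i,0}=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ODE}
If $K(x,z)$ does not depend on $x$, then $F$ is twisted elliptic and $t$ is given by \eqref{eq:tg}.
\end{lemma}

\begin{proof}
We have $K(x,z)K(x,\bar z)=1$, so $\log K=2\alpha Z+\alpha'Z^3+\cdots$. The Laurent series $T=1/t=X^{-1}+T_1X+T_3X^3+\cdots$ is odd. Compare the coefficients of $Z$ and $Z^3$ in
\[
\log\frac{\exp_F(X+Z)}{\exp_F(X-Z)}=\log\frac{t(x)+t(z)}{t(x)-t(z)}+\log K .
\]
We obtain
\[
(\log\exp_F)'=T+\alpha,\qquad T''=2T^3-6T_1T+3\alpha',
\]
and $\alpha'=0$ by parity. The first equation says that $\exp_FX=e^{\alpha X}s(X)$, where $s=X+\cdots$ is odd and $s'/s=T$. The second expresses $(n(n-1)-6)T_n$ through earlier coefficients. So $T$ is determined by $T_1$ and $T_3$. Equivalently, $s$ is determined by its coefficients of $X^3$ and $X^5$.

Now
\[
\sn X=X-\frac\delta3X^3+\Big(\frac{\delta^2}{30}+\frac\varepsilon{10}\Big)X^5+\cdots,
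\]
so we can choose $\delta,\varepsilon$ to match these two coefficients. By \eqref{eq:factor}, $\sn'/\sn$ satisfies the same differential equation as $T$. Hence $s=\sn$.
\end{proof}

Lemmas \ref{lem:rigid}, \ref{lem:K} and \ref{lem:ODE} prove Theorem \ref{thm:B} (1). They also reduce part (2) to the proposition below.

\subsection{Partitions with three rows}

\begin{prop}
Let $F$ be twisted elliptic with $\alpha\ne0$, and let $t$ be given by \eqref{eq:tg}. If all $\xi_\mu$ with $\ell(\mu)=3$ are pure, then $F$ is multiplicative.
\end{prop}

\begin{proof}
Let $e_r\in\prod_jV^j$ correspond to $E^r\ket0$. The vectors $E^r\ket0$ and $E^r\phi_0\ket0$ have the same image under $\sigma$, so their expansions agree once the final factors $\phi_0$ are erased. Theorem \ref{thm:PQ} therefore gives
\[
v_\lambda=f_{\lambda_1}\wedge gf_{\lambda_2}\wedge\dots\wedge g^{r-1}f_{\lambda_r}\wedge e_r,\qquad r=\ell(\lambda).
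\]
By \eqref{eq:two}, we have $e_1=1+(g-1)+A+\cdots$ and $e_2=1+l+\cdots$, where
\[
A=M_g-g(x)+g(z)\in V^2,\qquad l=g^2-1\in V^1 .
\]

We first show that $l\wedge A=0$. Let $\xi=\xi_\mu$ with $\ell(\mu)=3$. It kills $V^2\wedge e_2$ and $V^1\wedge e_1$, since these have formal bases consisting of the $v_\lambda$ of lengths $2$ and $1$. Thus, for $B\in V^2$ and $h\in V^1$,
\[
\xi^2(B)=-\xi^3(B\wedge l),\qquad \xi^1(h)=\xi^3\big(h\wedge((g-1)\wedge l-A)\big).
\]
By Lemma \ref{lem:pure}, $\xi^{[4]}$ is decomposable, and hence so is its contraction $\xi^3$. Since $\xi^1$ is a contraction of $\xi^3$, we get $\xi^1\wedge\xi^3=0$. Contracting this equation with $l$ gives
\[
\xi^1(l)\,\xi^3+\xi^1\wedge\xi^2=0 .
\]
By \eqref{eq:Pl}, $0=\xi^1(l)=-\xi^3(l\wedge A)$. The covectors $\xi_\mu^3$ separate the elements of $V^3$, so $l\wedge A=0$.

Next put $\tau=\tanh\alpha X$, so that $g=(1+\tau)/(1-\tau)$. Indicating the variable by a subscript, we have
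\[
l=\frac{4\tau}{(1-\tau)^2},\qquad A=\frac{4N}{(1-\tau_x)(1-\tau_z)},\qquad\text{where}\quad N=\frac{\tau_zt_x-\tau_xt_z}{t_x+t_z}.
\]
Hence $N\wedge\frac\tau{1-\tau}=0$. Replacing every variable by its formal inverse changes the signs of $N$ and $\tau$, so also $N\wedge\frac\tau{1+\tau}=0$. The series $\frac\tau{1-\tau}$ and $\frac\tau{1+\tau}$ are linearly independent, so $N$ is a multiple of their wedge product. That is, for some $c\in R$,
\[
\tau_zt_x-\tau_xt_z=c\,(t_x+t_z)\,\frac{\tau_x\tau_z(\tau_x-\tau_z)}{(1-\tau_x^2)(1-\tau_z^2)}.
\]
The series $t=\tau/\alpha+\cdots$ is odd in $\tau$. Taking the coefficient of $\tau_z^2$ gives $c\,(\tau_x/\alpha-t_x)=0$. If $c=0$, the displayed equation shows that $t/\tau$ is constant. So $t=\tau/\alpha$ in both cases.

Thus $\sn'X/\sn X=\alpha\coth\alpha X$, which gives $\exp_FX=(e^{2\alpha X}-1)/(2\alpha)$. This is the multiplicative law with $\beta=2\alpha$.
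\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:rigid}}

If $v$ is even and pure, then $\tau=\bra0e^{\sum T_nJ_n}v$ satisfies the BKP hierarchy in Hirota form \cite{DJKM,JM}:
\[
[z^0]\ e^{2\sum s_nz^n}\,e^{\sum(s_n-\frac2nz^{-n})D_n}\,\tau\cdot\tau=e^{\sum s_nD_n}\,\tau\cdot\tau .
\]
Here the sums run over odd $n>0$, the $s_n$ are indeterminates, and the $D_n$ are the Hirota derivatives. Under our hypothesis, this applies either to $S_{(m)}$ with the times $T_n=\frac2n\sum_it_n(x_i)$, or to $\hat s_{(m)}$ with the times $T'_n$ of \eqref{eq:chi}.

Write $\exp(-2\sum D_nz^{-n}/n)=\sum_k\mathsf h_kz^{-k}$. For odd $n\ge5$, the coefficient of $s_1s_n$ is the equation $H_n(D)\,\tau\cdot\tau=0$, where
\[
H_n=4\mathsf h_{n+1}+2D_1\mathsf h_n-4D_1D_n=\frac{4(3-n)}nD_1D_n+(\text{a polynomial in }D_1,\dots,D_{n-2}).
\]
Each $H_n$ is an even polynomial without constant term. It vanishes at $D_j=u^j-z^j$, because there $\mathsf h_k=2\frac{u-z}{u+z}((-u)^k-z^k)$ for $k\geq1$. Also,
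\[
H_5=-\tfrac8{45}\big(D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5\big).
\]

We define series $c_n\in R((u))$ as follows. For covectors, put $c_n=t_n$. For vectors, expand the series $\log\omega(u,x)\in R((u))[[x]]$, which is odd in $x$, as
\[
\log\omega(u,x)=\sum_n\tfrac2n\,c_n(u)\,t_n(x).
\]
It differs from $\sum_n\frac2nU^{-n}X^n$ by a power series in $u$ and $x$. Hence, for vectors, the polar parts of the $c_n$ in $U$ form a basis of the odd polynomials in $U^{-1}$. In both cases no $c_n$ is constant.

\smallskip
\textit{Step 1: the series $h(u,z)=H_n(c(u)-c(z))$ vanishes for each $n$.} Note that $h$ is symmetric and $h(u,u)=0$.

For vectors, summing the residues at $u=x_i$ shows that, for $f\in uR[[u]]$,
\[
\sum_if(x_i)\prod_{j\ne i}\omega(x_i,x_j)=\Res\frac{f(u)}{u\oplus u}\prod_j\omega(u,x_j)\,dU,\qquad
\prod_j\omega(u,x_j)=e^{\sum c_k(u)T_k}.
\]
So $\partial/\partial T_k$ acts on the left side by $f\mapsto c_kf$, provided $c_kf\in uR[[u]]$. Take $f=f_m$ with $m$ large, and restrict to two variables. The equation $H_n(D)S_{(m)}\cdot S_{(m)}=0$ becomes
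\[
2h(x_1,x_2)f_m(x_1)f_m(x_2)\,\omega(x_1,x_2)\,\omega(x_2,x_1)=0,
\]
and hence $h=0$.

For covectors, we have $\hat s_{(m)}=[u^m](\Delta(u)-1)/\rho(u)$ and $\Delta(u)=e^{\sum c_k(u)T_k'}$. Thus
\[
0=[u^mz^m]\ \frac{h(u,z)\Delta(u)\Delta(z)-h(u,0)\Delta(u)-h(0,z)\Delta(z)}{\rho(u)\rho(z)} .
\]
Suppose that $h\neq0$, with lowest homogeneous part $\sum_{i+j=N}h_{ij}u^iz^j$, and take $m>N$. The component of degree $2m-N$ in $y$ gives $\sum h_{ij}Q^{cl}_{m-i}Q^{cl}_{m-j}=0$. But the products $Q^{cl}_aQ^{cl}_{a'}$ with $a\ge a'\ge1$ are linearly independent. Indeed, the products indexed by strict partitions form a basis, and the expansion of $(Q_a^{cl})^2$ in this basis involves $Q^{cl}_{2a}$ \cite[\S III.8]{Mac}. Since $h$ is symmetric, this is a contradiction.

\smallskip
\textit{Step 2: there is $\pi\in R((u))$ such that every $c_n-\pi^n$ is constant.} Let $\partial=(c_1')^{-1}d/du$ and $\partial c_3=3w$, so that $w\ne0$. Expand $H_5(c(z)-c(u))=0$ near $z=u$ in powers of $\zeta=c_1(z)-c_1(u)$, using
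\[
c_k(z)-c_k(u)=\sum_{j\ge1}\frac{\partial^jc_k}{j!}\,\zeta^j .
\]
The coefficients of $\zeta^2$ and $\zeta^4$ give $\partial c_5=5w^2$ and $(\partial w)^2=4w$. Put $\pi=\partial w/2$. Then $\pi^2=w$ and $\partial\pi=1$, which proves the claim for $n=1,3$. The equations $H_n=0$ determine $D_5,D_7,\dots$ from $D_1\ne0$ and $D_3$. Hence $c_n(u)-c_n(z)=\pi(u)^n-\pi(z)^n$ for all odd $n$.

\smallskip
\textit{Step 3: conclusion.} For covectors, we have $\pi=t_1+a$ and $t_n=(t_1+a)^n-a^n$ for a constant $a$. Since $t_1$ and $t_3$ are odd, $a=0$. Since the $t_n=t_1^n$ form a formal basis of the odd series, $t_1$ is an odd coordinate.

For vectors, the polar parts of the $\pi^n$ span the odd polynomials in $U^{-1}$. So $\pi$ has a simple pole, and $\pi(u)^n+\pi(\bar u)^n$ has no pole for any odd $n$. If $\pi(u)+\pi(\bar u)$ were nonzero, of order $k\ge0$, then $\pi(u)^n+\pi(\bar u)^n$ would have order $k-n+1$, which is negative for large $n$. Hence $t=1/\pi$ is an odd coordinate. Now $\log\omega(u,x)$ differs from $\sum_n\frac2n\pi(u)^nt(x)^n$ by a power series in $u$ and $x$. Comparing polar parts in $u$ gives $t_n=t^n$. \qed

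\end{document}
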